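\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Sharp approximation for Poisson--Delaunay simplices]{Sharp Gaussian approximation for the logarithmic volume of Poisson--Delaunay simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_\mu$ be the typical simplex of a Poisson--Delaunay tessellation of $\R^n$, $n\ge3$, weighted by its volume to the power $\mu+1$. The Kolmogorov and total variation distances between its standardized logarithmic volume and the Gaussian law are determined up to absolute constants, for all $n$ and all weights for which $Z_\mu$ exists, that is, $\mu>-3$. They tend to zero if and only if $(\mu+3)^2\log n\to\infty$, and in that case their exact asymptotics are found. For fixed $\mu$ the order is $(\log n)^{-3/2}$, while the previous bound was $(\log n)^{-1/2}$. The exact zones of normal convergence and of moderate deviations are identified, and the density is approximated on the whole real line with relative error $O((\log n)^{-3/2})$. These results extend to $\beta$-Delaunay tessellations, uniformly in $\beta$. For the classical tessellation and fixed $\mu$, large deviations are computed on all scales.
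\end{abstract}

\maketitle

\section{Introduction and selected results}

Gaussian limits for volumes of random simplices in high dimensions go back to Ruben \cite{Ruben} and Mathai \cite{Mathai}. Quantitative theorems for the logarithmic volume of simplices with independent vertices were proved by Grote, Kabluchko and Th\"ale \cite{GrKT} and by Eichelsbacher and Knichel \cite{EK}. For full-dimensional simplices in $\R^n$, the method of cumulants used in \cite{GrKT} gives a Berry--Esseen bound of order $(\log n)^{-1/2}$. Heiny, Johnston and Prochno \cite{HJP} obtained the order $(\log n)^{-3/2}$ for the simplex spanned by the origin and $n$ independent uniform points on the sphere, and for related models. Zhao \cite{Zhao} recently found the exact constant in the spherical case. Both papers start from a representation of the logarithmic volume as a sum of independent terms.

We consider simplices selected from a tessellation. Take a stationary Poisson process of intensity $\gamma$ in $\R^n$. Its Delaunay tessellation consists of the simplices spanned by $n+1$ Poisson points whose circumball contains no other Poisson point. Choose one of these simplices with probability proportional to the $(\mu+1)$st power of its volume $V_n$, in the sense of Palm theory, and call it $Z_\mu$. Thus $Z_{-1}$ is the typical simplex, and $Z_0$ is, up to translation, the simplex covering the origin. Put
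\[
Y_{\mu,n}:=\log V_n(Z_\mu),\qquad \tY_{\mu,n}:=\frac{Y_{\mu,n}-\Ex Y_{\mu,n}}{\sqrt{\Var Y_{\mu,n}}}.
\]
We write $N$ for a standard Gaussian variable, and $\dK$ and $\dTV$ for the largest difference between the probabilities of half-lines and of Borel sets, respectively.

Gusakova and Th\"ale \cite[Theorem 4.3]{GT} proved that $\dK(\tY_{\mu,n},N)\le C/\epsilon_n$ in the following regimes: $\epsilon_n=\sqrt{\log n}$ for fixed $\mu>-2$, $\epsilon_n=n^\alpha\sqrt{\log n}$ for $\mu=n^\alpha$ with $0<\alpha<1$, and $\epsilon_n=n$ for $\mu=\alpha n$ or $\mu\sim n$. Their theorem also contains a concentration inequality, a Cram\'er-type estimate and a moderate deviations principle. For fixed parameters, Gusakova, Kabluchko and Th\"ale \cite{GKT3} extended the rate $(\log n)^{-1/2}$ to $\beta$-Delaunay tessellations. We know of no better upper bound, and of no lower bound, for either model. The following special case of our results gives the true rate for all parameters.

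\begin{theorem}\label{thm:intro}
\begin{itemize}
\item[(i)] For the typical simplex, as $n\to\infty$,
\[
\dK(\tY_{-1,n},N)\sim\frac{4\pi^2-21\zeta(3)}{72\sqrt\pi}\,\frac1{(\log n)^{3/2}},\qquad \frac{\dTV(\tY_{-1,n},N)}{\dK(\tY_{-1,n},N)}\to1+4e^{-3/2}.
\]
\item[(ii)] Let $n\ge3$. The simplex $Z_\mu$ exists precisely when $a:=\mu+3>0$. Both $\dK(\tY_{\mu,n},N)$ and $\dTV(\tY_{\mu,n},N)$ then lie between two positive absolute multiples of
\[
\begin{cases}
(1+a^2\log n)^{-3/2}&:\ 0<a\le1,\\
a^{-1}(\log(en/a))^{-3/2}&:\ 1\le a\le n,\\
n^{-1}&:\ n\le a\le n^2,\\
a^{-1/2}&:\ a\ge n^2.
\end{cases}
\]
\item[(iii)] Along an arbitrary sequence of such pairs $(n,\mu)$, the variables $\tY_{\mu,n}$ converge in distribution to $N$ if and only if $(\mu+3)^2\log n\to\infty$.
\end{itemize}
\end{theorem}

So the bound of \cite{GT} is too large by a factor $\log n$ for fixed $\mu$ and for $\mu=n^\alpha$, and it has the right order when $\mu$ is proportional to $n$. Our main result, Theorem \ref{thm:main}, also treats the other three parts of their theorem for all parameters. The upper tail is sub-Gaussian with the exact variance. The Cram\'er-type estimate is given with its leading term, which determines the zone of normal convergence. The moderate deviations principle is given under a necessary and sufficient condition. Theorems \ref{thm:tails} and \ref{thm:density} describe the tails and the density with no restriction on the size of the deviation, and Theorem \ref{thm:LD} makes the exponents explicit for fixed $\mu$.

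The proofs rest on one structural fact: $Y_{\mu,n}$ is infinitely divisible with only negative jumps, and its L\'evy density has matching upper and lower bounds that are uniform in all parameters. We deduce this from the moment formulas of \cite{GT,GKT1}. Testing a quotient of gamma functions through the sign of a Laplace kernel is a known device, see Karp and Prilepkina \cite{KP}. As in \cite{Zhao}, the sharp constant then comes from a one-term Edgeworth expansion. Changing $\mu$ is an exponential tilt, so an expansion that is uniform in $\mu$ also controls the tails, by the classical argument of Daniels \cite{Daniels} and Bahadur and Ranga Rao \cite{BR}. For related uses of this argument see \cite{Lezaj} on one-sided L\'evy processes and \cite{MN} on characteristic polynomials of random matrices.

\medskip

Section \ref{sec:model} introduces the models and the infinitely divisible representation. The L\'evy density is estimated in Section \ref{sec:levy}. Section \ref{sec:cum} contains the cumulant bounds, the main theorem and the proof of Theorem \ref{thm:intro}. Section \ref{sec:LD} deals with the density and with large deviations.

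\section{Weighted simplices in Delaunay tessellations}\label{sec:model}

\subsection{The models}

Throughout, $n\ge3$ and $\beta\ge-1$. For $\beta=-1$ let $Z$ be the typical cell of the Poisson--Delaunay tessellation of $\R^n$, see \cite[Chapter 10]{SW}. For $\beta>-1$ let $Z$ be the typical cell of the $\beta$-Delaunay tessellation of $\R^n$ from \cite{GKT1}. This tessellation is dual to the Laguerre tessellation of a Poisson process of weighted points $(x,t)\in\R^n\times(0,\infty)$ with intensity proportional to $t^\beta$. Whenever $\Ex V_n(Z)^{\mu+1}<\infty$, the weighted simplex $Z_\mu$ has the law
\begin{equation}\label{eq:weight}
\Pr(Z_\mu\in\cdot\,)=\frac{\Ex[\mathbf 1\{Z\in\cdot\,\}V_n(Z)^{\mu+1}]}{\Ex V_n(Z)^{\mu+1}},
\end{equation}
see \cite[Lemma 2.1]{GT} and \cite[Section 2.3]{GKT3}. We use the parameters
\[
a:=\mu+3,\qquad m:=n+2\beta+2\ge n,\qquad \omega:=\frac mn,\qquad p:=\frac2{n+1},
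\]
and write $Y_a:=\log V_n(Z_\mu)$ from now on. The classical tessellation is the case $m=n$, $\omega=1$.

A tilde denotes standardization to mean zero and variance one, and $\varphi$, $\Phi$ are the density and the distribution function of $N$. Unless we say otherwise, the positive constants $c,C$ and the constants implicit in $O(\cdot)$ and $\asymp$ are absolute. In particular, they do not depend on $n$, $\mu$, $\beta$ or $\gamma$.

\subsection{Moments of the volume}

For $a>0$ put
\begin{equation}\label{eq:M}
M(a):=D^a\,\frac{\Gamma\big(\frac{n+1}2(a+m-3+p)\big)}{\Gamma\big(\frac n2(a+m-3+\omega)\big)}\,\frac{\Gamma\big(\frac{a+m-3+\omega}\omega\big)}{\Gamma\big(\frac{a+m-1}2\big)^{n+1}}\prod_{i=0}^{n-1}\Gamma\Big(\frac{a+i}2\Big).
\end{equation}
Our only geometric input is that, for a suitable $D=D(n,\beta,\gamma)>0$,
\begin{equation}\label{eq:moments}
\Ex V_n(Z)^z=M(2+z)/M(2),\qquad z>-1.
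\end{equation}
For $\beta=-1$ this is the formula following \cite[Theorem 2.5]{GT}, and $D=(\gamma\kappa_nn!)^{-1}$, where $\kappa_n$ is the volume of the unit ball. For $\beta>-1$ it is the moment formula of \cite{GKT1}, restated in \cite[Section 2.3]{GKT3}, with $d=n+1$ and $\nu=0$ there.

Let $K:=\log M$, $g(y):=(1-e^{-y})^{-1}$ and $q:=e^{-x}$. For $\alpha>0$ and $r\ge0$,
\[
\frac{\dd^2}{\dd a^2}\log\Gamma(\alpha(a+r))=\sum_{k\ge0}\Big(a+r+\frac k\alpha\Big)^{-2}=\int_0^\infty xe^{-ax}q^rg(x/\alpha)\,\dd x.
\]
Consequently
\begin{equation}\label{eq:K2}
K''(a)=\int_0^\infty xe^{-ax}(1+h(x))\,\dd x,
\end{equation}
where $h$ is defined by
\begin{equation}\label{eq:h}
1+h(x)=q^{m-3+p}g(px)+q^{m-3+\omega}\big(g(\omega x)-g(2x/n)\big)+g(2x)\Big(\sum_{i=0}^{n-1}q^i-(n+1)q^{m-1}\Big).
\end{equation}
For $j\ge2$ we set
\[
\tau_j(a):=\int_0^\infty x^{j-1}e^{-ax}h(x)\,\dd x,\qquad \lambda_j(a):=(-1)^jK^{(j)}(a)=\frac{(j-1)!}{a^j}+\tau_j(a).
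\]
The function $Q(a):=aM(a)$ extends to a positive analytic function on $(-1/4,\infty)$, since the only singular factor of $M$ there is $\Gamma(a/2)$. We put $\Lambda:=\log Q$.

\subsection{A probabilistic representation}

The next proof uses that $h>0$ and that $h(x)\le Ce^{-x/4}$ for $x\ge1$. Both facts are derived directly from \eqref{eq:h} in Proposition \ref{prop:h}.

\begin{theorem}\label{thm:rep}
The simplex $Z_\mu$ exists if and only if $a>0$, and then $\Ex e^{zY_a}=M(a+z)/M(a)$ for $z>-a$. For every $a\ge0$ there is an infinitely divisible variable $X_a$ with
\begin{equation}\label{eq:LK}
\log\Ex e^{zX_a}=\Lambda(a+z)-\Lambda(a)=z\Lambda'(a)+\int_0^\infty(e^{-zx}-1+zx)\,\frac{e^{-ax}h(x)}x\,\dd x
\end{equation}
for $z>-a-1/4$. If $a>0$ and $\mathcal E$ is an independent standard exponential variable, then
\[
Y_a\overset D=X_a-\mathcal E/a.
\]
In particular, $-Y_a$ is infinitely divisible, with no Gaussian part and with L\'evy density $e^{-ax}(1+h(x))/x$ on $(0,\infty)$.
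\end{theorem}

\begin{proof}
By \eqref{eq:K2}, $\Lambda''=\tau_2$ on $(0,\infty)$, and hence on $(-1/4,\infty)$ by analyticity. Two integrations give the second equality in \eqref{eq:LK}. As $h>0$, the L\'evy--Khintchine formula provides $X_a$. For $a>0$ the moment generating function of $X_a-\mathcal E/a$ equals
\[
\frac{Q(a+z)}{Q(a)}\,\frac a{a+z}=\frac{M(a+z)}{M(a)}
\]
for $z>-a$, and it is infinite for $z\le-a$. For $a=2$ it agrees with \eqref{eq:moments} near zero, so $\log V_n(Z)\overset D=X_2-\mathcal E/2$. Therefore \eqref{eq:moments} holds for all $z>-2$, and the moment is infinite otherwise. The assertions for general $a$ follow from \eqref{eq:weight}, since $\mathcal E/a$ has L\'evy density $e^{-ax}/x$.
\end{proof}

Thus $\Ex Y_a=K'(a)$ and $\Ex X_a=\Lambda'(a)$, and for $j\ge2$ the $j$th cumulants are $(-1)^j\lambda_j(a)$ and $(-1)^j\tau_j(a)$. The density of $Y_a$ is
\begin{equation}\label{eq:rho}
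\rho_a(x)=a\,\Ex\big[e^{-a(X_a-x)}\mathbf 1\{X_a\ge x\}\big]\le a.
\end{equation}
The range $\mu>-3$ agrees with the one conjectured for $\beta$-Delaunay tessellations, see \cite[Section 2.3]{GKT3}.

\section{Estimates for the L\'evy density}\label{sec:levy}

For $b\ge1$ define
\[
W(b):=\frac b\omega+\min(b,n)\min(b,m),\qquad L(b):=2+\log_+\frac nb.
\]
The function $W$ is increasing, $W(b)/b^2$ is non-increasing, and $W(b)/b$ is non-increasing on $[n,\infty)$. Moreover $W(b)\asymp b^2$ on $[1,n]$. Considering $b\le m^2$ and $b\ge m^2$ separately shows that $W(b)\ge\sqrt b$.

\begin{proposition}\label{prop:h}
The function $h$ is positive and non-increasing. It satisfies $h(x)\asymp W(1/x)$ for $0<x\le1$ and $h(x)\le Ce^{-x/4}$ for $x\ge1$.
\end{proposition}

\begin{proof}
Note that $qg(2x)=g(x)-g(2x)=1/(2\sinh x)$, and put $B(x):=g(px)-g(2x/n)-qg(2x)$. Regrouping \eqref{eq:h} gives $h=h_1+h_2+h_3+h_4$, where
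\begin{align*}
h_1&=q^{m-2}B(x)+q^{m-3+p}\,\frac{1-q^{1-p}}{1-q^p},& h_2&=q^{m-2}\,\frac{1-q^{\omega-1}}{1-q^{2/n}},\\
h_3&=q^{m-3+\omega}g(\omega x),& h_4&=q^2\,\frac{1-q^{m-3}}{1-q^2}+\sum_{i=1}^{n-1}q^i\,\frac{1-q^{m-1-i}}{1-q^2}.
\end{align*}

\emph{Positivity.} It suffices to show that $B\ge0$. The function $S(y):=\sinh(y)/y\ge1$ is increasing, and $S(x)=S(x/2)\cosh(x/2)\ge S(x/2)^2$. Since $2g(y)=1+\coth(y/2)$,
\[
g(px)-g(2x/n)=\frac1{2x}\,\frac{S\big(\frac x{n(n+1)}\big)}{S\big(\frac xn\big)S\big(\frac x{n+1}\big)}\ge\frac1{2xS(x)}=\frac1{2\sinh x}.
\]

\emph{Monotonicity.} The derivative of $\chi(y):=y/(e^y-1)$ lies in $[-1/2,0]$. Hence, for $\alpha,\alpha'>0$,
\[
\frac{\dd}{\dd x}\log\frac{1-q^\alpha}{1-q^{\alpha'}}=\frac{\chi(\alpha x)-\chi(\alpha'x)}x\le\frac{(\alpha'-\alpha)_+}2.
\]
So $h_2$ and all terms of $h_4$ are non-increasing, and clearly so is $h_3$. As $p\le1/2$, the quotient $(1-q^{1-p})/(1-q^p)$ is also non-increasing, with values in $[1,(n-1)/2]$. The function $G(y):=g(y)-1/y$ satisfies $1/2\le G\le1$ and $0\le G'\le1/12$, and
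\[
B(x)=G(px)-G(2x/n)+G(2x)-G(x).
\]
Thus $B\le1/2$ and $B'\le1/4$. Checking $n=3$ and $n\ge4$ separately, we see that $m-3+p\ge m/6\ge1/2$. Therefore $h_1'\le\frac14q^{m-2}-\frac12q^{m-3+p}<0$.

\emph{Size.} We use $1/y\le g(y)\le1+1/y$. It gives $h_2\le e^{-mx/3}\omega x(1+n/(2x))$, and with the above bounds for the factors of $h_1$ we get
\begin{equation}\label{eq:h12}
h_1+h_2\le Cme^{-mx/6}\le C\min(m,1/x).
\end{equation}
For $x\ge1$ we have $me^{-mx/6}\le me^{-m/12}e^{-x/4}$ and $h_3+h_4\le Cq$. This proves the last assertion.

Let $x\le1$. Then $(1-q^\alpha)/(1-q^2)\asymp\min(\alpha,1/x)$, and it follows that
\[
h_4\asymp\min(n,1/x)\min(m,1/x).
\]
For the upper bound use $\sum_{i=1}^{n-1}q^i\le\min(n,1/x)$. For the lower bound keep the terms with $1\le i\le\min(n/3,1/x)$, for which $q^i\ge1/e$ and $m-1-i\ge m/3$. Finally, $h_3\le1/(\omega x)$. If $x\le1/m$, then also $h_3\ge e^{-2}/(\omega x)$. If $x\ge1/m$, then $1/(\omega x)\le\min(n,1/x)\le Ch_4$. Together with \eqref{eq:h12} this yields $h(x)\asymp W(1/x)$.
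\end{proof}

For exact constants in the classical model we need a finer statement.

\begin{proposition}\label{prop:hfine}
Let $\beta=-1$. For all $x>0$,
\[
1+h(x)=\frac12\int_0^nte^{-tx}\,\dd t+\frac1x+O\big(1+\min(n,1/x)\big).
\]
For fixed $x$ and $n\to\infty$ we have $1+h(x)\to\sum_{k\ge0}(\lfloor k/2\rfloor+1)e^{-kx}$.
\end{proposition}

\begin{proof}
Put $r:=\min(n,1/x)$. Now $h_2=0$, $h_1=O(r)$ by \eqref{eq:h12}, $h_3=q^{n-2}g(x)=1/x+O(1+r)$, and
\[
1+h_4=\sum_{i=0}^{n-1}\frac{q^i-q^{n-1}}{1-q^2}=\frac1{1+q}\sum_{k=0}^{n-2}(k+1)q^k.
\]
The function $t\mapsto te^{-tx}$ is unimodal and at most $r$ on $[0,n]$. So the last sum equals $\int_0^nte^{-tx}\dd t+O(1+r)$. The integral is at most $r^2\le r/x$, and $1/(1+q)=1/2+O(x)$. This proves the first claim. As $n\to\infty$, $h_1$ and $h_3$ tend to zero and $1+h_4\to(1-q)^{-1}(1-q^2)^{-1}$, which is the stated series.
\end{proof}

\section{Two-sided cumulant estimates and their consequences}\label{sec:cum}

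The results of this section are expressed through
\[
\sigma(a):=\sqrt{\Var Y_a}=\sqrt{\lambda_2(a)},\qquad T(a):=a\sigma(a),\qquad \delta(a):=\lambda_3(a)/\sigma(a)^3.
\]
We omit the argument when it is $a$. For a standardized variable $\xi$ we denote the third cumulant by $-\delta_3(\xi)$ and the fourth by $\delta_4(\xi)$. Thus $\delta=\delta_3(\tY_a)$.

\subsection{Bounds for all parameters}

\begin{proposition}\label{prop:cum}
Write $b:=a+1$, $W:=W(b)$ and $L:=L(b)$.
\begin{itemize}
\item[(i)] For $j\ge2$ the function $\lambda_j(a)$ is decreasing and $a^j\lambda_j(a)$ is non-decreasing. Moreover
\[
T\ge1,\qquad 2T^{-3}\le\delta\le2/T,\qquad 6T^{-4}\le\delta_4(\tY_a)\le3\delta/T.
\]
\item[(ii)] For $a\ge0$ we have $\tau_2(a)\asymp WL/b^2$, $\tau_3(a)\asymp W/b^3$ and $\tau_4(a)\asymp W/b^4$.
\item[(iii)] For $a\ge0$ we have
\[
\delta_3(\tX_a)\asymp(WL^3)^{-1/2}\le C(\log n)^{-3/2},\qquad \delta_4(\tX_a)\le C\delta_3(\tX_a),\qquad \Pr(\pm\tX_a\ge0)\ge c.
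\]
\item[(iv)] If $a\le1$, then $T^2\asymp1+a^2\log n$ and $\delta\asymp T^{-3}$. If $a\ge1$, then $T^2\asymp WL$ and $\delta\asymp(WL^3)^{-1/2}$. Moreover $\delta(s)\le C\delta(a)$ whenever $s\ge3a/4$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $\lambda_j'=-\lambda_{j+1}<0$. Since $h$ is positive and non-increasing,
\[
a^j\lambda_j(a)=\int_0^\infty y^{j-1}e^{-y}(1+h(y/a))\,\dd y
\]
is non-decreasing and at least $(j-1)!$. Differentiating gives $\lambda_{j+1}\le j\lambda_j/a$, and the inequalities follow.

(ii) For $j\in\{2,3,4\}$ we claim that
\begin{equation}\label{eq:tau}
\tau_j(a)\asymp\int_0^{1/b}x^{j-1}h(x)\,\dd x\asymp\int_b^\infty\frac{W(t)}{t^{j+1}}\,\dd t.
\end{equation}
On $(0,1/b]$ we have $e^{-ax}\asymp1$, and the middle integral is at least $h(1/b)/(jb^j)$. The range $x>1/b$ contributes at most $Ch(1/b)/b^j$ to $\tau_j(a)$. For $a\ge1$ this follows from the monotonicity of $h$ and $a\ge b/2$, and for $a<1$ from the size bounds in Proposition \ref{prop:h}. The same proposition gives the second relation in \eqref{eq:tau}.

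By the monotonicity properties of $W$, the last integral in \eqref{eq:tau} has order $W(b)/b^j$ if $j\ge3$, and also if $j=2$ and $b\ge n$. For $j=2$ and $b\le n$ it has order $\log(n/b)+1$, while $W(b)\asymp b^2$.

(iii) By (ii), $\delta_3(\tX_a)\asymp(WL^3)^{-1/2}$ and $\delta_4(\tX_a)\asymp(WL^2)^{-1}$. The function $W(b)L(b)^3$ is comparable to an increasing function, since $b^2L(b)^3$ increases on $[1,n]$ and $L=2$ on $[n,\infty)$. At $b=1$ it has order $(\log n)^3$. This proves the first two claims, and shows that $\Ex\tX_a^4\le C$. H\"older's inequality now gives $\Ex|\tX_a|\ge c$, and $\Pr(\pm\tX_a\ge0)\ge(\Ex(\pm\tX_a)_+)^2=(\Ex|\tX_a|)^2/4$.

(iv) By (ii), for $a\le1$ we have $\tau_2\asymp\log n$ and $\lambda_3\asymp a^{-3}$, and for $a\ge1$ we have $\lambda_j\asymp\tau_j$, $j=2,3$. This gives the orders of $T$ and $\delta$. Since $T$ is non-decreasing and $WL^3$ is comparable to an increasing function, $\delta(s)\le C\delta(a)$ for $s\ge a$. For $3a/4\le s\le a$, part (i) gives $\lambda_j(s)\asymp\lambda_j(a)$ for $j=2,3$.
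\end{proof}

\subsection{Asymptotics in different regimes}\label{sec:regimes}

In this subsection $\beta=-1$. Put
\[
U(a):=\frac12\int_0^n\frac{t\,\dd t}{(a+t)^2}=\frac12\log\Big(1+\frac na\Big)-\frac n{2(n+a)}.
\]
Integrating the estimate of Proposition \ref{prop:hfine} gives, for all $a\ge1$,
\begin{equation}\label{eq:fine}
\lambda_2(a)=U(a)+\frac1a+O\Big(\frac{\min(a,n)}{a^2}\Big),\qquad
\lambda_3(a)=\frac{n^2}{2a(n+a)^2}+\frac1{a^2}+O\Big(\frac{\min(a,n)}{a^3}\Big).
\end{equation}
Since $|\tau_2'|=\tau_3\le C$, the case $a=1$ implies
\begin{equation}\label{eq:tau2}
\tau_2(a)=\tfrac12\log n+O(1+a),\qquad a\ge0.
\end{equation}

\subsubsection{Fixed weight}
Let $n\to\infty$ with $a$ fixed. As $1+h(x)\le C(1+x^{-2})$, Proposition \ref{prop:hfine} and dominated convergence give the limit $A(a)$ of $\lambda_3(a)$, and
\begin{equation}\label{eq:fixed}
\delta\sim A(a)\Big(\frac2{\log n}\Big)^{3/2},\qquad A(a)=2\sum_{k\ge0}\frac{\lfloor k/2\rfloor+1}{(a+k)^3}.
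\end{equation}
For the typical simplex, $A(2)=2\sum_{k\ge1}\lfloor k/2\rfloor k^{-3}=\zeta(2)-\frac78\zeta(3)$.

\subsubsection{Growing weight}
Let $a\to\infty$, with $n$ bounded or not. Then \eqref{eq:fine} yields
\[
\delta\sim\begin{cases}
\sqrt2\,a^{-1}(\log(n/a))^{-3/2}&:\ a/n\to0,\\[3pt]
\dfrac{\sqrt2}{n\alpha(1+\alpha)^2}\Big(\log\big(1+\frac1\alpha\big)-\frac1{1+\alpha}\Big)^{-3/2}&:\ a/n\to\alpha\in(0,\infty),\\[9pt]
4(n^2+2a)(n^2+4a)^{-3/2}&:\ a/n\to\infty.
\end{cases}
\]

\subsection{An Edgeworth expansion and tail probabilities}

We return to arbitrary $\beta\ge-1$.

\begin{lemma}\label{lem:fourier}
Let $a\ge0$ and $b=a+1$. Then
\[
-\log|\Ex e^{\ii uX_a}|\ge\begin{cases}c\,\tau_2(a)u^2&:\ |u|\le b,\\ c\big(b^2\tau_2(a)+\sqrt{|u|/b}\,\big)&:\ |u|\ge b.\end{cases}
\]
\end{lemma}

\begin{proof}
The left side equals $\int_0^\infty(1-\cos ux)e^{-ax}h(x)x^{-1}\dd x$. Put $v:=\max(b,|u|)$. Restricting the integral to $x\le1/v$ gives the lower bound $c(u/v)^2H(v)$, where
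\[
H(v):=v^2\int_0^{1/v}xh(x)\,\dd x=\int_0^1yh(y/v)\,\dd y.
\]
The function $H$ is non-decreasing, $H(b)\asymp b^2\tau_2(a)$ by \eqref{eq:tau}, and $H(v)\ge h(1/v)/2\ge c\sqrt v$.
\end{proof}

For $u\ge0$ put
\[
\Psi(u):=\int_0^\infty e^{-uy}\varphi(y)\,\dd y=e^{u^2/2}(1-\Phi(u)).
\]
The integral shows that $\Psi(u)\asymp(1+u)^{-1}$ and $|(\log\Psi)'(u)|\le C/(1+u)$.

\begin{proposition}\label{prop:edge}
Let $\xi$ be $\tX_a$ with $a\ge0$ or $\tY_a$ with $a>0$, and write $\delta_j=\delta_j(\xi)$. Then $\delta_3^2\le\delta_4\le C\delta_3\le C$, and $\xi$ has a density $f$. The function
\[
\Delta(y):=f(y)-\varphi(y)\Big(1-\frac{\delta_3}6(y^3-3y)\Big)
\]
satisfies $\|\Delta\|_\infty+\|\Delta\|_1\le C\delta_4$. Moreover, for all $u\ge0$,
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-uy}f(\pm y)\,\dd y=\Psi(u)\big(1+O(\delta_3)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu$ be the L\'evy measure of $-\xi$. Its moments of orders $2,3,4$ are $1,\delta_3,\delta_4$, so $\delta_3^2\le\delta_4$ by the Cauchy--Schwarz inequality. The other two inequalities are in Proposition \ref{prop:cum}.

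If $\xi=\tY_a$ and $T^2<2$, then $f\le T<2$ by \eqref{eq:rho} and $\delta_4\ge1$, so the bound on $\Delta$ is trivial. In all other cases the variance $\varsigma^2$ before standardization lies in $[\tau_2(a),2\tau_2(a)]$, because $T^2=1+a^2\tau_2(a)$. Put $R:=(a+1)\varsigma$. Proposition \ref{prop:cum} (ii) gives $R\ge c$ and $\delta_4\ge cR^{-4}$. Since $|\Ex e^{\ii uY_a}|\le|\Ex e^{\ii uX_a}|$, Lemma \ref{lem:fourier} shows that $\phi(u):=\Ex e^{\ii u\xi}$ satisfies
\begin{equation}\label{eq:decay}
|\phi(u)|\le e^{-cu^2}\quad(|u|\le R),\qquad|\phi(u)|\le e^{-cR^2-c\sqrt{|u|/R}}\quad(|u|\ge R).
\end{equation}
In particular $f$ exists. Write $\phi=e^\psi$ with $\psi(u)=\int(e^{-\ii ux}-1+\ii ux)\,\nu(\dd x)$. Taylor's formula gives
\[
\Big|\psi(u)+\frac{u^2}2-\frac{\ii\delta_3u^3}6\Big|\le\frac{\delta_4u^4}{24},\qquad
\Big|\psi'(u)+u-\frac{\ii\delta_3u^2}2\Big|\le\frac{\delta_4|u|^3}6,\qquad|\psi'(u)|\le|u|.
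\]
The Fourier transform of $\Delta$ is $\widehat\Delta=\phi-\phi_0$, where $\phi_0(u):=e^{-u^2/2}(1+\ii\delta_3u^3/6)$. Its derivative is
\[
\widehat\Delta'=\widehat\Delta\,\psi'+\phi_0\Big(\psi'+u-\frac{\ii\delta_3u^2}2\Big)-\frac{\delta_3^2u^5}{12}e^{-u^2/2}.
\]
Apply $|e^z-e^w|\le|z-w|\max(|e^z|,|e^w|)$ with $z=\psi(u)$ and $w=-u^2/2+\ii\delta_3u^3/6$, and use $|e^w-\phi_0(u)|\le\delta_3^2u^6e^{-u^2/2}$. Together with the last two displays this yields
\[
|\widehat\Delta(u)|+|\widehat\Delta'(u)|\le C\delta_4(1+|u|^7)e^{-cu^2},\qquad|u|\le R.
\]
On $\{|u|>R\}$, the $L^1$ and $L^2$ norms of $\phi,\phi',\phi_0,\phi_0'$ are at most $CR^{-4}\le C\delta_4$, by \eqref{eq:decay}, $|\phi'|\le|u\phi|$ and $R\ge c$. Fourier inversion now gives $\|\Delta\|_\infty\le C\delta_4$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\|\Delta\|_1\le C\|(1+y^2)^{1/2}\Delta\|_2\le C\big(\|\widehat\Delta\|_2+\|\widehat\Delta'\|_2\big)\le C\delta_4.
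\]
Finally, the left side of \eqref{eq:laplace} differs from $\Psi(u)$ by at most $\min(\|f-\varphi\|_1,\|f-\varphi\|_\infty/u)\le C\delta_3/(1+u)$.
\end{proof}

We have $\lambda_2(t)\ge t^{-2}$ for all $t$ and $\lambda_2(t)\ge c/(\omega t)$ for $t\ge1$. Hence $K'$ is an increasing bijection from $(0,\infty)$ to $\R$. Given $x\in\R$, let $s$ solve $K'(s)=x$ and put
\begin{equation}\label{eq:I}
I:=(s-a)x-K(s)+K(a)=\int_a^s(t-a)\lambda_2(t)\,\dd t,\qquad u:=|s-a|\,\sigma(s).
\end{equation}
Let $P(x)$ denote $\Pr(Y_a\ge x)$ if $x\ge\Ex Y_a$ and $\Pr(Y_a\le x)$ if $x\le\Ex Y_a$. At the mean either choice is allowed.

\begin{theorem}\label{thm:tails}
For all $n\ge3$, $\beta\ge-1$, $\mu>-3$ and $x\in\R$,
\[
\log P(x)=-I+\log\Psi(u)+O(\delta(s)).
\]
In particular, $P(x)\asymp e^{-I}/(1+u)$ on the whole real line, and $P(x)=e^{-I}\Psi(u)(1+O(\delta(a)))$ for all $x\ge\Ex Y_a$.
\end{theorem}

\begin{proof}
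Let $f_s$ be the density of $\tY_s$. By \eqref{eq:weight}, $\rho_a(t)=e^{K(s)-K(a)-(s-a)t}\rho_s(t)$. Since $\Ex Y_s=x$, it follows that
\[
P(x)=e^{-I}\int_0^\infty e^{-uy}f_s(\pm y)\,\dd y.
\]
As $\delta(s)\le2/T(s)$, formula \eqref{eq:laplace} proves the claim when $T(s)$ exceeds a large absolute constant $T_0$. It also gives $P(x)\le Ce^{-I}\Psi(u)$ in all cases.

If $T(s)\le T_0$, then $\delta(s)\ge2T_0^{-3}$, so it remains to show that $P(x)\ge ce^{-I}\Psi(u)$. The centred variable $\Xi:=s(X_s-\Ex X_s)$ has variance at most $T_0^2$, and $\Pr(\Xi\ge0)\ge c$. By Chebyshev's inequality $\Pr(0\le\Xi\le C)\ge c$. For $|y|\le1/T_0$ we have $r:=1-T(s)y\in[0,2]$, and \eqref{eq:rho} gives
\[
f_s(y)=T(s)\,\Ex\big[e^{-\Xi-r}\mathbf 1\{\Xi+r\ge0\}\big]\ge e^{-2}\,\Ex\big[e^{-\Xi}\mathbf 1\{\Xi\ge0\}\big]\ge c.
\]
So the integral is at least $c/(1+u)$, as required. The last two assertions follow from Proposition \ref{prop:cum} (i) and (iv).
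\end{proof}

\subsection{Limit theorems for all dimensions and weights}

In the next theorem, limits are taken along an arbitrary sequence of admissible parameters $(n_k,\beta_k,\mu_k)$. The orders of $\delta$ and $T$ are given in Proposition \ref{prop:cum} (iv).

\begin{theorem}\label{thm:main}
Let $n\ge3$, $\beta\ge-1$ and $\mu>-3$.
\begin{itemize}
\item[(i)] For all $y\ge0$,
\[
\Pr(\tY_a\ge y)\le e^{-y^2/2},\qquad ce^{-Ty}\le\Pr(\tY_a\le-y)\le(1+y/T)^{T^2}e^{-Ty}.
\]
\item[(ii)] For $0\le y\le T/4$,
\[
\log\frac{\Pr(\pm\tY_a\ge y)}{1-\Phi(y)}=\mp\frac{\delta y^3}6+O\Big(\delta(1+y)+\frac{\delta y^4}T\Big).
\]
If $T\to\infty$, then for either sign the quotient tends to $1$ uniformly on $[0,y_k]$ if and only if $\delta y_k^3\to0$.
\item[(iii)] Let $r_k\to\infty$. The variables $\tY_a/r_k$ satisfy a moderate deviations principle on $\R$ with speed $r_k^2$ and rate function $y^2/2$ if and only if $r_k/T\to0$.
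\item[(iv)] We have $c\delta\le\dK(\tY_a,N)\le\dTV(\tY_a,N)\le C\delta$. Moreover,
\[
\dK(\tY_a,N)=\frac\delta{6\sqrt{2\pi}}+O\Big(\frac\delta T\Big),\qquad\dTV(\tY_a,N)=\frac{(1+4e^{-3/2})\,\delta}{6\sqrt{2\pi}}+O\Big(\frac\delta T\Big).
\]
\item[(v)] The conditions $\tY_a\overset D\to N$, $T\to\infty$ and $a^2\log n\to\infty$ are equivalent. If $n\to\infty$ and $1/T\to\vartheta\in(0,1]$, then $\tY_a\overset D\to\sqrt{1-\vartheta^2}\,N+\vartheta(1-\mathcal E)$, with $N$ and $\mathcal E$ independent.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:rep},
\begin{equation}\label{eq:split}
\tY_a\overset D=\sqrt{1-T^{-2}}\,\tX_a+(1-\mathcal E)/T.
\end{equation}
Put $\mathcal K(z):=\log\Ex e^{z\tY_a}$ for $z>-T$, so that $\mathcal K''(z)=\lambda_2(a+z/\sigma)/\sigma^2$.

(i) Proposition \ref{prop:cum} (i) shows that $\mathcal K''(z)$ lies between $1$ and $(1+z/T)^{-2}$. Hence $\mathcal K(z)\le z^2/2$ for $z\ge0$, and $\mathcal K(-z)\le-Tz-T^2\log(1-z/T)$ for $0\le z<T$. The exponential Markov inequality, with $z=y$ and $z=Ty/(T+y)$ respectively, gives the upper bounds. By \eqref{eq:split}, $\Pr(\tY_a\le-y)\ge\Pr(\tX_a\le0)\Pr(\mathcal E\ge1+Ty)\ge ce^{-Ty}$.

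(ii) Let $y$ have either sign, with $|y|\le T/4$. We apply Theorem \ref{thm:tails} at $x=\Ex Y_a+\sigma y$. The number $z:=(s-a)\sigma$ solves $\mathcal K'(z)=y$. The bounds on $\mathcal K''$ show that $y$ lies between $z/(1+z/T)$ and $z$, so $3a/4\le s\le4a/3$. On $[3a/4,4a/3]$ we have $\lambda_j\asymp\lambda_j(a)$ for $j\le4$. Hence $|z|\asymp|y|$, $\mathcal K''(z)\asymp1$ and, with $\delta_4=\delta_4(\tY_a)$,
\[
\mathcal K(z)=\frac{z^2}2-\frac{\delta z^3}6+O(\delta_4z^4),\qquad y=z+O(\delta z^2),\qquad\mathcal K''(z)=1+O(\delta|z|).
\]
Using $\delta^2\le\delta_4\le3\delta/T$ we obtain
\[
I=zy-\mathcal K(z)=\frac{y^2}2-\frac{(y-z)^2}2+\frac{\delta z^3}6+O(\delta_4y^4)=\frac{y^2}2+\frac{\delta y^3}6+O\Big(\frac{\delta y^4}T\Big).
\]
Also $u=|z|\sqrt{\mathcal K''(z)}=|y|+O(\delta y^2)$ and $u\asymp|y|$, so $\log\Psi(u)=\log\Psi(|y|)+O(\delta|y|)$. Since $\delta(s)\le C\delta$, the expansion follows.

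Now let $T\to\infty$, so that $\delta\to0$, and recall that $\delta^{-1/3}\le T$. If $\delta y_k^3\to0$, then $y_k=o(T)$ and the expansion tends to zero uniformly on $[0,y_k]$. Otherwise, for all small $\varepsilon>0$, the point $y=\varepsilon\delta^{-1/3}$ belongs to $[0,y_k]$ along a subsequence. There the expansion equals $\mp\varepsilon^3/6+O(\varepsilon^4)+o(1)$, which does not tend to zero.

(iii) If $r_k/T\to0$, then (ii) and $\delta\le2/T$ give $r_k^{-2}\log\Pr(\pm\tY_a\ge r_ky)\to-y^2/2$ for every $y>0$. As $y^2/2$ is continuous and strictly increasing in $|y|$, this is equivalent to the moderate deviations principle. If $r_k\ge\varepsilon T$ along a subsequence, then (i) gives $r_k^{-2}\log\Pr(\tY_a\le-r_ky)\ge-y/\varepsilon-o(1)$ there. For $y>2/\varepsilon$ this contradicts the principle.

(iv) The two expansions and the upper bound follow from Proposition \ref{prop:edge} and $\delta_4\le3\delta/T$. Indeed, $(y^3-3y)\varphi(y)$ is the derivative of $(1-y^2)\varphi(y)$, and
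\[
\sup_y|1-y^2|\varphi(y)=\frac1{\sqrt{2\pi}},\qquad\frac12\int_\R|y^3-3y|\varphi(y)\,\dd y=\frac{1+4e^{-3/2}}{\sqrt{2\pi}}.
\]
The first expansion gives $\dK\ge c\delta$ when $T$ exceeds an absolute constant $T_1$. For $T\le T_1$ it suffices to prove $\dK\ge c$, since $\delta\le2$. If this failed, there would be parameters with $T\le T_1$ and $\tY_a\overset D\to N$. As $\Ex\tY_a^4=3+\delta_4\le9$, the third moments $-\delta$ would tend to zero. This contradicts $\delta\ge2T_1^{-3}$.

(v) By (iv), $\tY_a\overset D\to N$ is equivalent to $\delta\to0$, and by Proposition \ref{prop:cum} (i) this is equivalent to $T\to\infty$. Proposition \ref{prop:cum} (iv), the monotonicity of $T$ and $W(b)\ge\sqrt b$ give
\[
c\max\big(\sqrt a,\ \min(a,1)^2\log n\big)\le T^2\le C(1+a^2\log n).
\]
So $T$ and $a^2\log n$ are bounded along the same subsequences. If $n\to\infty$, then $\tX_a\overset D\to N$ by Propositions \ref{prop:cum} (iii) and \ref{prop:edge}. The last claim therefore follows from \eqref{eq:split}.
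\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Part (i) follows from Theorem \ref{thm:main} (iv) and \eqref{eq:fixed}, the constant being $A(2)/(3\sqrt\pi)$. Part (ii) follows from Theorem \ref{thm:rep}, Theorem \ref{thm:main} (iv) and Proposition \ref{prop:cum} (iv), since $W(b)=b+\min(b,n)^2$ for $\beta=-1$. Part (iii) is contained in Theorem \ref{thm:main} (v).
\end{proof}

\begin{remark}
In each regime of \cite{GT} their $\epsilon_n$ has the order of $T$. So (iii) shows that their range of moderate deviations cannot be enlarged. For fixed $\mu$, the zone $y=o(\sqrt{\log n})$ in (ii) can also be obtained from the mod-Gaussian convergence in \cite{GT} and the theory of \cite{FMN}. For $\mu=n^\alpha$ the exact zone is $o(n^{\alpha/3}(\log n)^{1/2})$, compared with $o(n^{\alpha/3}(\log n)^{1/6})$ from \cite{GT}.
\end{remark}

\section{The density and large deviations}\label{sec:LD}

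\subsection{The density on the whole real line}

Far in the lower tail, the saddle point in Theorem \ref{thm:tails} approaches the pole of $M$ at zero and $\delta(s)$ is not small. Splitting off the exponential variable removes this loss. For $x\ge\Lambda'(0)$ let $s\ge0$ solve $\Lambda'(s)=x$, and define
\[
F(x):=\begin{cases}
Q(s)\,e^{-sx}\,\Psi\big(s\sqrt{\Lambda''(s)}\,\big)&:\ x\ge\Lambda'(0),\\[3pt]
Q(0)\,\Phi\big((\Lambda'(0)-x)/\sqrt{\Lambda''(0)}\,\big)&:\ x\le\Lambda'(0).
\end{cases}
\]
This function does not depend on $\mu$.

\begin{theorem}\label{thm:density}
For all $n\ge3$, $\beta\ge-1$, $\mu>-3$ and $x\in\R$, the density of $Y_a$ satisfies
\[
\rho_a(x)=\frac{e^{ax}F(x)}{M(a)}\Big(1+O\big((\log n)^{-3/2}\big)\Big).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:LK}, $\Pr(X_s\in\dd t)=e^{st}Q(0)Q(s)^{-1}\Pr(X_0\in\dd t)$ for all $s\ge0$. Hence \eqref{eq:rho} becomes
\[
\rho_a(x)=\frac{e^{ax}}{M(a)}\,Q(0)\Pr(X_0\ge x).
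\]
If $x\le\Lambda'(0)$, the Gaussian probability in $F$ is at least $1/2$, and by Proposition \ref{prop:edge} it differs from $\Pr(X_0\ge x)$ by $O(\delta_3(\tX_0))$. If $x\ge\Lambda'(0)$ and $f$ is the density of $\tX_s$, then \eqref{eq:laplace} gives
\[
Q(0)\Pr(X_0\ge x)=Q(s)e^{-sx}\int_0^\infty e^{-s\sqrt{\Lambda''(s)}\,y}f(y)\,\dd y=F(x)\big(1+O(\delta_3(\tX_s))\big).
\]
Proposition \ref{prop:cum} (iii) bounds both errors by $C(\log n)^{-3/2}$.
\end{proof}

By integration, the same relative error holds for the probability of every Borel set.

\subsection{Large deviations on all scales for fixed $\mu$}

From now on $\beta=-1$, the weight $\mu>-3$ is fixed, and constants may depend on $\mu$. Let $\upsilon_n:=(n+1)^{(n+1)/2}/(n!\,n^{n/2})$ be the volume of a regular simplex inscribed in the unit sphere.

\begin{theorem}\label{thm:LD}
Let $n\to\infty$ and $r=r_n$ with $r/\sqrt{\log n}\to\infty$. Put $R^\pm:=-\log\Pr(\pm(Y_a-\Ex Y_a)\ge r)$.
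\begin{itemize}
\item[(i)] We have $R^-\sim r^2/\log n$ for $r\le\frac a2\log n$, and $R^-\sim ar-\frac{a^2}4\log n$ for $r\ge\frac a2\log n$.
\item[(ii)] If $r=o(n)$, then $R^+\sim r^2/\log(n/r)$.
\item[(iii)] If $r/n\to z\in(0,1/2)$, then $R^+\sim n^2J(w)$, where $w\log(1+1/w)=2z$ and
\[
J(w):=\tfrac14\big(w^2\log(1+1/w)-w+\log(1+w)\big).
\]
\item[(iv)] If $\liminf r/n\ge1/2$, then with $v:=\gamma\kappa_ne^{\Ex Y_a+r}/\upsilon_n$,
\[
R^+\sim v+\frac{n^2}4\log\frac n{\log(e+n^2/v)}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
We use \eqref{eq:I} with $x=\Ex Y_a\pm r$. If $s\ge a$, then $I\ge u^2/2$, since $\lambda_2$ decreases. If $s<a$, then $\lambda_2(t)\ge T(s)^2/t^2$ on $[s,a]$. With $y:=(a-s)/s=u/T(s)$ this gives
\[
I\ge T(s)^2\big(y-\log(1+y)\big)\ge c\min(u,u^2).
\]
By Theorem \ref{thm:tails}, therefore, $R^\pm=I+O(\log(2+I))$. All the claimed expressions tend to infinity, so it suffices to prove the statements with $I$ in place of $R^\pm$.

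(i) By Theorem \ref{thm:rep} and \eqref{eq:tau2},
\[
I=\sup_{0\le\theta<a}\Big(\theta r-\frac{\theta^2}4\log n+\log(1-\theta/a)\Big)+O(1).
\]
The claimed expression is $I_0:=\max_{0\le\theta\le a}(\theta r-\frac{\theta^2}4\log n)$, so $I\le I_0+O(1)$. Multiplying the maximizer by $1-\varepsilon$ and using concavity gives $I\ge(1-\varepsilon)I_0+\log\varepsilon-O(1)$. Hence $I\sim I_0$.

For the upper tail we have $r=\int_a^s\lambda_2(t)\,\dd t$ and $I=\int_a^st\lambda_2(t)\,\dd t-ar$. By \eqref{eq:tau2}, the formula for $\lambda_2$ in \eqref{eq:fine} holds on all of $[a,\infty)$. Differentiation verifies that $\int_0^sU(t)\,\dd t=\frac s2\log(1+n/s)$ and $\int_0^stU(t)\,\dd t=n^2J(s/n)$. Thus
\begin{equation}\label{eq:param}
r=\frac s2\log\Big(1+\frac ns\Big)+O(\log(n+s)),\qquad I=n^2J(s/n)+s+O\big(n\log(2+s/n)\big).
\end{equation}
The function $\frac w2\log(1+1/w)$ increases from $0$ to $1/2$, and $r$ increases with $s$. So $s/n$ tends to $0$, $w$ and $\infty$ in the cases (ii), (iii) and (iv), respectively. Part (iii) now follows from \eqref{eq:param}.

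(ii) On $[a,s]$ we have $\lambda_2(t)=\frac12\log(n/s)+\frac12\log(s/t)+O(1)$, and $\int_a^s\log(s/t)\,\dd t\le s-a$. Since $n/s\to\infty$,
\[
r\sim\frac{s-a}2\log\frac ns,\qquad I\sim\frac{(s-a)^2}4\log\frac ns\sim\frac{r^2}{\log(n/s)}.
\]
As $r\to\infty$, the first relation gives $s/2\le r\le s\log(n/s)$ for large $n$. Hence $\log(n/r)\sim\log(n/s)$.

(iv) We have $J(w)=\frac14\log w+O(1)$ for $w\ge1$. So \eqref{eq:param} gives $I\sim s+\frac{n^2}4\log(s/n)$, and in particular $n^2=o(I)$. From \eqref{eq:M} and $(\log\Gamma)'(y)=\log y+o(1)$ we find, for fixed $n$, that $K'(t)-\log t\to\log(\upsilon_n/(\gamma\kappa_n))$ as $t\to\infty$. Since $K'(s)=\Ex Y_a+r$, formula \eqref{eq:fine} and $s/n\to\infty$ yield
\[
\log v=\log s-\int_s^\infty\Big(\lambda_2(t)-\frac1t\Big)\dd t=\log s-\frac{n^2}{4s}(1+o(1)).
\]
Consequently $v=s+O(n^2)$ and $\log(e+n^2/v)\asymp1+n^2/s$. The expression in (iv) therefore equals
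\[
s+\frac{n^2}4\log\frac sn-\frac{n^2}4\log_+\frac s{n^2}+O(n^2).
\]
For every $\varepsilon>0$ the third term is at most $\varepsilon s+C_\varepsilon n^2$ in absolute value, so it is $o(I)$.
\end{proof}

\begin{remark}
By (i) and (ii), $(Y_a-\Ex Y_a)/(\frac12\log n)$ satisfies a large deviations principle with speed $\frac12\log n$. The rate function is $z^2/2$ for $z\ge-a$ and $a|z|-a^2/2$ for $z\le-a$. This corrects Theorem 5.3 in the arXiv version of \cite{GT}, which omits the normalization and states the quadratic rate on all of $\R$. The linear part appears because $\Ex e^{zY_a}=\infty$ for $z\le-a$. Similar changes of regime were found by Hughes, Keating and O'Connell \cite{HKO} for the characteristic polynomial of a random unitary matrix.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BR} R.~R. Bahadur and R.~Ranga Rao, On deviations of the sample mean, \emph{Ann. Math. Statist.} 31 (1960), 1015--1027.

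\bibitem{Daniels} H.~E. Daniels, Saddlepoint approximations in statistics, \emph{Ann. Math. Statist.} 25 (1954), 631--650.

\bibitem{EK} P.~Eichelsbacher and L.~Knichel, Fine asymptotics for models with Gamma type moments, arXiv:1710.06484.

\bibitem{FMN} V.~F\'eray, P.-L. M\'eliot and A.~Nikeghbali, \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}, Springer, 2016.

\bibitem{GrKT} J.~Grote, Z.~Kabluchko and C.~Th\"ale, Limit theorems for random simplices in high dimensions, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 16 (2019), 141--177.

\bibitem{GKT1} A.~Gusakova, Z.~Kabluchko and C.~Th\"ale, The $\beta$-Delaunay tessellation: description of the model and geometry of typical cells, \emph{Adv. Appl. Probab.} 54 (2022); arXiv:2005.13875.

\bibitem{GKT3} A.~Gusakova, Z.~Kabluchko and C.~Th\"ale, The $\beta$-Delaunay tessellation III: Kendall's problem and limit theorems in high dimensions, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 19 (2022), 23--50; arXiv:2104.07348.

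\bibitem{GT} A.~Gusakova and C.~Th\"ale, The volume of simplices in high-dimensional Poisson--Delaunay tessellations, \emph{Ann. H. Lebesgue} 4 (2021), 121--153. Statement numbers refer to arXiv:1909.05589.

\bibitem{HJP} J.~Heiny, S.~Johnston and J.~Prochno, Thin-shell theory for rotationally invariant random simplices, \emph{Electron. J. Probab.} 27 (2022); arXiv:2103.11872.

\bibitem{HKO} C.~P. Hughes, J.~P. Keating and N.~O'Connell, On the characteristic polynomial of a random unitary matrix, \emph{Comm. Math. Phys.} 220 (2001), 429--451.

\bibitem{KP} D.~Karp and E.~Prilepkina, Completely monotonic gamma ratio and infinitely divisible H-function of Fox, \emph{Comput. Methods Funct. Theory} 16 (2016); arXiv:1501.05388.

\bibitem{Lezaj} {\L}.~Le\.zaj, Transition densities of spectrally positive L\'evy processes, arXiv:2006.16398.

\bibitem{Mathai} A.~M. Mathai, On a conjecture in geometric probability regarding asymptotic normality of a random simplex, \emph{Ann. Probab.} 10 (1982), 247--251.

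\bibitem{MN} P.-L. M\'eliot and A.~Nikeghbali, On the precise deviations of the characteristic polynomial of a random matrix, arXiv:2202.08336.

\bibitem{Ruben} H.~Ruben, The volume of a random simplex in an $n$-ball is asymptotically normal, \emph{J. Appl. Probab.} 14 (1977), 647--653.

\bibitem{SW} R.~Schneider and W.~Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.

\bibitem{Zhao} H.~Zhao, Sharp Berry--Esseen bounds for the log determinant of a Gaussian sample correlation matrix, arXiv:2608.12242.

\end{thebibliography}

\end{document}
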